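\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title[Canonical decompositions of surface bundles]{Canonical decompositions of surface bundles are rarely layered}
\author{Claude}
\date{Autonomous unpublished manuscript}

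\begin{document}

\begin{abstract}
The Epstein--Penner canonical decomposition of a hyperbolic once-punctured torus bundle is a layered triangulation. We determine the fibers for which this holds for all one-cusped bundles: they are the once-punctured torus and the four-punctured sphere. For every other fiber, the edges and diagonals of the cells need not even be simple arcs in the fiber. In positive genus, the obstruction is read off from the complex length of one separating curve. As applications, we obtain infinitely many fibered knots in the $3$-sphere whose canonical decompositions are not layered, and we prove that the same failure occurs for random monodromies in positive genus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{J{\o}rgensen's theorem}
Epstein and Penner \cite{EP88} decomposed every cusped hyperbolic $3$-manifold of finite volume into ideal polyhedra. Their \emph{canonical decomposition} is dual to the cut locus of the cusps, and it involves no choice when there is one cusp.

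A fibered manifold also has ideal triangulations of purely topological origin. Let $S=S_{g,n}$ be the oriented surface of genus $g$ with $n\geq1$ punctures, and let $M_\phi$ be the mapping torus of a pseudo-Anosov class $\phi\in\Mod(S)$. A sequence of flips from an ideal triangulation of $S$ to its image under $\phi$ gives a \emph{layered triangulation} of $M_\phi$, with one tetrahedron for each flip \cite{FH82,Ago11}.

For $S=S_{1,1}$ the two constructions agree: the canonical decomposition is the layered triangulation of Floyd and Hatcher. This goes back to J{\o}rgensen \cite{Jor03}, and proofs were given by Akiyoshi \cite{Aki99} and Lackenby \cite{Lac03}. Sakata \cite{Sak15} showed that the canonical decompositions of hyperbolic fibered two-bridge link complements are layered as well.

The phenomenon is not universal. A non-layered example was found by computer; see Dunfield's note \cite{Dun09}, where to our recollection it is credited to Schleimer. We therefore claim no novelty for the bare existence of such an example. An isolated example leaves the scope of J{\o}rgensen's theorem undetermined, and we know of no earlier answer to the following questions.

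\begin{prob}\label{prob:main}
For which fibers does J{\o}rgensen's theorem hold? When it fails, do the cells at least have edges and diagonals that are simple arcs in the fiber, as layering would require? What happens for a typical monodromy?
\end{prob}

\subsection{Layering for other fibers}
We call the edges and diagonals of the cells \emph{canonical arcs}. We call the canonical decomposition \emph{layered} if it can be subdivided into a layered triangulation, flat tetrahedra being allowed (Definition~\ref{def:layered}). Our main result settles the first two questions.

\begin{thm}[Classification of fibers: Theorem~\ref{thm:classification}]\label{intro:classification}
Let $S=S_{g,n}$ with $n\geq1$ and $3g-3+n\geq1$. The following are equivalent.
\begin{enumerate}
\item Every one-cusped hyperbolic mapping torus of $S$ has a layered canonical decomposition.
\item In every one-cusped hyperbolic mapping torus of $S$, all canonical arcs are simple in the fiber.
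\item $S$ is $S_{1,1}$ or $S_{0,4}$.
\end{enumerate}
For any other $S$, both \textup{(1)} and \textup{(2)} fail for infinitely many mapping tori with first Betti number one.
\end{thm}

The condition on the Betti number means that these examples have no other fibration that could be used instead.

In positive genus, the theorem follows from a criterion involving one closed geodesic. Call a curve $c\subset S$ \emph{bounding} if it is the boundary of a compact subsurface. If its complex length in $M_\phi$ is $\ell+i\theta$, put
\[
\eta(c):=|\theta|+\ell/|\theta|.
\]
This number is small when $c$ is short and rotates much more than it translates.

\begin{thm}[Theorem~\ref{thm:criterion}]\label{intro:criterion}
There is $\ve=\ve(S)>0$ with the following property. If some bounding curve $c$ satisfies $\eta(c)\leq\ve$ in $M_\phi$, then for every choice of cusp neighborhoods some canonical arc is not simple, and the canonical decomposition is not layered.
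\end{thm}

The proof counts visits to the geodesic $c$. A canonical arc follows two shortest paths to the cusps, and this prevents it from coming close to $c$ twice. A simple arc that comes close to $c$ must cross $c$ on a pleated surface. It then has to cross back, and so it comes close twice. Finally, every ideal triangulation has an edge close to $c$.

Punctured spheres have no bounding curves. For them we exhibit explicit edges with arbitrarily many self-intersections (Proposition~\ref{prop:edges}). These edges are familiar from the Ford domains of cyclic groups, studied by J{\o}rgensen \cite{Jor73} and Drumm--Poritz \cite{DP99}. They also appear in the work closest to ours, by Gu\'eritaud and Schleimer \cite{GS10}, who describe the canonical triangulations of long Dehn fillings under two genericity assumptions. We need only one of these assumptions, and we arrange it by means of Agol's octahedral links \cite{Ago03}. Theorem~\ref{intro:criterion} needs neither.

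\subsection{Two applications}

\subsubsection{Fibered knots}
Many Dehn twists along $c$ make $\eta(c)$ small. When $c$ is unknotted, they do not change the ambient manifold.

\begin{thm}[Theorem~\ref{thm:knots}]\label{intro:knots}
There are infinitely many hyperbolic fibered knots in the $3$-sphere, all of the same genus, whose complements have a non-simple canonical arc and a non-layered canonical decomposition.
\end{thm}

\subsubsection{Random monodromies}
The criterion is an open condition on the pair of ending laminations. This answers the last question of Problem~\ref{prob:main} in positive genus.

\begin{thm}[Theorem~\ref{thm:random}]\label{intro:random}
Let $g\geq1$ and $S\neq S_{1,1}$. Let $w_m$ be a random walk whose step distribution has support generating $\Mod(S)$ as a semigroup. With probability tending to $1$, the class $w_m$ is pseudo-Anosov and no canonical decomposition of $M_{w_m}$ is layered.
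\end{thm}

The idea of finding a prescribed local geometry in a random mapping torus through its ending laminations is taken from Futer, Taylor and Worden \cite{FTW20}. They used it to prove that random veering triangulations are not geometric.

\subsection{Further questions}
Two points are left open. We do not prove Theorem~\ref{intro:random} in genus zero. Also, when the cells are not tetrahedra, the non-simple arc given by Theorem~\ref{intro:criterion} may be a diagonal, and we do not know whether it can always be chosen to be an edge.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes the definitions. Theorem~\ref{intro:criterion} is proved in Section~\ref{sec:criterion}. Section~\ref{sec:twists} treats Dehn twists and contains the proofs of Theorems~\ref{intro:classification} and~\ref{intro:knots}. Random walks are the subject of Section~\ref{sec:random}. The facts on Dehn filling that we use are collected in Appendix~\ref{sec:filling}.

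\section{Canonical and layered decompositions}\label{sec:prelim}

Mapping classes preserve the orientation and may permute the punctures. A \emph{curve} is an essential, non-peripheral simple closed curve. For a pseudo-Anosov class $\phi$, we write $M_\phi=\bH^3/\Gamma$ and $G:=\pi_1(S)\triangleleft\Gamma$.

\subsection{Simple arcs}
The parabolic fixed points of $\Gamma$ correspond $G$-equivariantly to the punctures of the universal cover of $S$. A geodesic of $\bH^3$ joining two such points therefore determines a proper homotopy class of arcs in $S$. We call the geodesic \emph{simple} if this class contains an embedded arc. An element of $\Gamma$ changes the class by a power of $\phi$, so the notion makes sense in $M_\phi$.

\subsection{The canonical decomposition}
Choose disjoint horoball neighborhoods of the cusps and lift them to $\bH^3$. For each lifted horoball $B$, let $b_B$ be the signed distance to $\partial B$, negative inside $B$. The function
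\[
b:=\min_B b_B
\]
is $\Gamma$-invariant and $1$-Lipschitz. We say that $B$ is \emph{nearest} to $x$ if $b_B(x)=b(x)$.

The cells of the canonical decomposition $\cD$ are the convex hulls of the centers of the horoballs nearest to $x$, as $x$ ranges over the points with at least two nearest horoballs \cite{EP88}. In particular, a point with exactly two nearest horoballs gives an edge of $\cD$.

\begin{defi}
A \emph{canonical arc} is a geodesic joining the centers of two horoballs that are nearest to a common point.
\end{defi}

\subsection{Layered triangulations}
Every edge of a layered triangulation is, by construction, an essential simple arc in a fiber.

\begin{defi}\label{def:layered}
We say that $\cD$ is \emph{layered} if there is a layered triangulation $\cT$ of $M_\phi$ such that, up to proper homotopy, every edge of $\cD$ is an edge of $\cT$ and every edge of $\cT$ is a canonical arc.
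\end{defi}

Recall that each side of a hyperbolic triangle, possibly with ideal vertices, lies within distance $\log(1+\sqrt2)<1$ of the other two sides.

\begin{lem}\label{lem:cover}
\begin{enumerate}
\item Every point of $\bH^3$ lies within distance $2$ of a canonical arc.
\item Let $\cT$ be an ideal triangulation of $M_\phi$ whose edges are properly homotopic to geodesics. Every point of $\bH^3$ lies within distance $2$ of a lift of one of these geodesics.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the convex hull of four ideal points $v_0,\dots,v_3$. The segments $[p,q]$ with $p\in(v_0,v_1)$ and $q\in(v_2,v_3)$ fill a dense subset of it. Cutting the quadrilateral $p\,v_0\,v_2\,q$ into two triangles shows that $[p,q]$ lies within $2\log(1+\sqrt2)$ of the three edges $(v_0,v_1)$, $(v_0,v_2)$ and $(v_2,v_3)$. Hence every point of the hull lies within $2$ of an edge.

Each point lies in the hull of four vertices of a cell of $\cD$, which gives (1). For (2), straighten the tetrahedra of $\cT$. The resulting map is properly homotopic to the identity, so it has degree one and is onto.
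\end{proof}

\section{Short geodesics and simple arcs}\label{sec:criterion}

Let $c$ be a curve, represented by $\gamma\in G$ with axis $A$ and complex length $\ell+i\theta$, where $\ell>0$ and $|\theta|\leq\pi$. Write $\eta=\eta(c)$, with $\eta=\infty$ if $\theta=0$. Let $U_r$ be the closed $r$-neighborhood of $A$.

\begin{thm}\label{thm:criterion}
There is $\ve=\ve(S)>0$ such that the following holds for every choice of cusp neighborhoods. If $c$ is bounding and $\eta\leq\ve$, then no canonical arc meeting $U_2$ is simple. Consequently some canonical arc is not simple, and $\cD$ is not layered.
\end{thm}

We prepare one lemma on tubes and one proposition for each kind of arc.

\subsection{Tubes}
In cylindrical coordinates $(r,t,\psi)$ about $A$, the metric is $dr^2+\cosh^2r\,dt^2+\sinh^2r\,d\psi^2$, and $\gamma$ adds $(\ell,\theta)$ to $(t,\psi)$. Fix a Margulis constant $\ve_0\leq1$: two elements of a torsion-free Kleinian group commute if they move a common point by at most $\ve_0$.

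\begin{lem}\label{lem:tube}
Suppose that $\eta\leq1$, and let $x,y\in\partial U_r$.
\begin{enumerate}
\item We have $\dist(x,\gamma x)\leq|\theta|e^r$ and $\sinh\big(\tfrac12\dist(x,\gamma x)\big)\geq\frac{|\theta|}{\pi}\sinh r$.
\item There is $k\in\bZ$ with $\dist(x,\gamma^ky)\leq4\eta e^r$.
\item If $|\theta|e^r\leq\ve_0$, then $hU_r\cap U_r=\emptyset$ for all $h\in G\setminus\langle\gamma\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
The assumption gives $\ell\leq|\theta|$. A path on $\partial U_r$ joins $x$ to $\gamma x$ with length at most $\ell\cosh r+|\theta|\sinh r\leq|\theta|e^r$. The lower bound in (1) follows from the identity
\[
\sinh^2\big(\tfrac12\dist(x,\gamma x)\big)=\sinh^2(\ell/2)\cosh^2r+\sin^2(\theta/2)\sinh^2r.
\]

For (2), let $\Delta t$ and $\Delta\psi$ be the differences of the coordinates of $x$ and $y$. The real solutions $s$ of $s\theta\equiv\Delta\psi\pmod{2\pi}$ are spaced by $2\pi/|\theta|$. One of them therefore satisfies $|s\ell-\Delta t|\leq\pi\ell/|\theta|$. If $k$ is an integer nearest to this $s$, then
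\[
\dist(x,\gamma^ky)\leq\Big(\frac{\pi\ell}{|\theta|}+\frac\ell2\Big)\cosh r+\frac{|\theta|}2\sinh r\leq4\eta e^r.
\]

For (3), a point of $hU_r\cap U_r$ is moved by at most $\ve_0$ by both $\gamma$ and $h\gamma h^{-1}$, so these elements commute. Since $\langle\gamma\rangle$ is a maximal cyclic subgroup of the free group $G$, we get $h\in\langle\gamma\rangle$.
\end{proof}

\subsection{Canonical arcs}

\begin{prop}\label{prop:once}
Let $r\geq0$ and suppose that $4\eta e^{r+2}\leq\ve_0$. Then a canonical arc meets $hU_r$ for at most one coset $h\langle\gamma\rangle\in G/\langle\gamma\rangle$.
\end{prop}

\begin{proof}
Let $e$ join the centers $\xi,\xi'$ of two horoballs nearest to $x$. We claim that if $e$ meets $U_r$, then $x\in U_{r+2}$.

By thinness of the triangle $x\,\xi\,\xi'$, one of the rays from $x$, say $[x,\xi)$, meets $U_{r+1}$. Along this ray $b$ decreases at unit speed. Indeed, the signed distance to the horoball at $\xi$ does so, and $b$ is $1$-Lipschitz, bounded above by that distance, and equal to it at $x$.

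Suppose that $x\notin U_{r+2}$. Since $\xi$ is not an endpoint of $A$, the ray enters $U_{r+2}$ at a point $u$, meets $U_{r+1}$, and leaves $U_{r+2}$ at a point $v$. Thus $b(u)-b(v)=\dist(u,v)\geq2$. On the other hand, $b$ is $\gamma$-invariant and $1$-Lipschitz, so Lemma~\ref{lem:tube}~(2) gives
\[
b(u)-b(v)\leq4\eta e^{r+2}\leq1.
\]
This contradiction proves the claim.

The same argument shows that $x\in hU_{r+2}$ whenever $e$ meets $hU_r$. By Lemma~\ref{lem:tube}~(3), these larger tubes are disjoint for distinct cosets.
\end{proof}

\subsection{Simple arcs}
The next proof uses Thurston's area argument for the thin parts of pleated surfaces.

\begin{prop}\label{prop:twice}
There are $\ve_1\in(0,1]$ and $r_1\geq2$, depending only on $S$, with the following property. If $c$ is bounding, $\eta\leq\ve_1$, and a simple geodesic $e$ meets $U_2$, then $e$ meets $hU_{r_1}$ for some $h\in G\setminus\langle\gamma\rangle$.
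\end{prop}

\begin{proof}
Extend the simple arc determined by $e$ to an ideal triangulation of $S$, and straighten its triangles in $\bH^3/G$. This gives a complete hyperbolic metric on $S$, of area $a:=2\pi|\chi(S)|$, together with a $G$-equivariant $1$-Lipschitz map $f\colon\bH^2\to\bH^3$ \cite[Chapter~8]{Thu79}. The map $f$ sends a lift $\tilde e$ of the arc isometrically onto $e$.

Choose $y\in\tilde e$ with $f(y)\in U_2$. Let $\tilde c\subset\bH^2$ be the axis of $\gamma$, let $L$ be its translation length, and put $s:=\dist(y,\tilde c)$. Then
\begin{equation}\label{eq:displacement}
\sinh\big(\tfrac12\dist(y,\gamma y)\big)=\sinh(L/2)\cosh s.
\end{equation}

Fix $K>0$ with $2\pi(\cosh K-1)>a$, and set
\[
R:=\log(\ve_0/|\theta|)-2,\qquad C:=4a\,e^{2+\sinh K}/\ve_0.
\]
Choose $\ve_1$ so small that $C\ve_1<1$ and that $|\theta|\leq\ve_1$ implies $R\geq1+\sinh K$.

\smallskip
\emph{Step 1: we have $L\cosh s\leq C|\theta|$.}
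The disk $D$ of radius $R$ about $y$ is mapped into $U_{R+2}$. By Lemma~\ref{lem:tube}~(3), only powers of $\gamma$ can identify two points of $D$. The concentric disk of radius $K\leq R$ has too large an area to embed in $S$. Hence some nontrivial power of $\gamma$, and therefore $\gamma$ itself, moves $y$ by at most $2K$. By \eqref{eq:displacement}, we obtain $L\cosh s\leq2\sinh K$.

Put $u:=R-\sinh K\geq1$. Consider the points on the side of $\tilde c$ containing $y$ (either side if $s=0$) whose distance to $\tilde c$ lies in $[s,s+u]$. Each has a $\langle\gamma\rangle$-translate within distance $\frac12L\cosh s+u\leq R$ of $y$. Their quotient by $\langle\gamma\rangle$ is thus an annulus embedded in $S$. Comparing areas gives
\[
a\geq L\big(\sinh(s+u)-\sinh s\big)\geq L\cosh s\,\sinh u\geq\tfrac14e^uL\cosh s.
\]
Substituting the value of $u$ proves the claim. In particular $L<1$, so $\sinh(L/2)\leq L$ and
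\begin{equation}\label{eq:thin}
\sinh(L/2)\cosh s<1.
\end{equation}

\smallskip
\emph{Step 2: the geodesic $\tilde e$ crosses $\tilde c$.}
Suppose not. In the upper half-plane, we may assume that $\gamma^{\pm1}(z)=e^Lz$ and that $\tilde e$ has endpoints $1<w$. By simplicity, $\tilde e$ does not cross its translate, so $w\leq e^L$. It follows that
\[
\frac1{\cosh s}=\frac{\operatorname{Im}y}{|y|}\leq\frac{w-1}{w+1}\leq\tanh(L/2),
\]
which contradicts \eqref{eq:thin}.

\smallskip
\emph{Step 3: a second crossing.}
All punctures lie on one side of the separating curve $c$, so the arc crosses $c$ an even number of times. Since $\tilde e$ crosses $\tilde c$ exactly once, it also crosses $h\tilde c$ at a point $z$, for some $h\notin\langle\gamma\rangle$. The element $h\gamma h^{-1}$ moves $z$ by $L$, so it moves $f(z)\in e$ by at most $L$. By Lemma~\ref{lem:tube}~(1) and Step~1,
\[
\frac{|\theta|}\pi\sinh\dist(f(z),hA)\leq\sinh(L/2)\leq C|\theta|.
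\]
Hence any $r_1\geq2$ with $\sinh r_1\geq\pi C$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Put $\ve:=\min\{\ve_1,\ve_0e^{-r_1-2}/4\}$. By Proposition~\ref{prop:twice}, a simple canonical arc meeting $U_2$ would meet both $U_{r_1}$ and another translate of it. This contradicts Proposition~\ref{prop:once}.

Now apply Lemma~\ref{lem:cover} to a point of $A$. Part (1) gives a non-simple canonical arc. Part (2) shows that any ideal triangulation whose edges are canonical arcs has a non-simple edge, so it is not layered.
\end{proof}

\section{Dehn twists and the classification of fibers}\label{sec:twists}

For a curve $c$, put $X:=M_\phi\setminus(c\times\{0\})$. On the new cusp, let $\mu$ be the meridian and let $\lambda$ be the slope given by the fiber. With suitable orientations, filling along $\mu+N\lambda$ yields the mapping torus $M_N$ of $\phi T_c^N$, where $T_c$ is the Dehn twist. The core of the filling is homotopic to $c$.

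\subsection{Positive genus}
The following lemma goes back to Long and Morton \cite{LM86}. We include the argument to cover punctured fibers.

\begin{lem}\label{lem:drill}
If $\phi$ is pseudo-Anosov, then $X$ is hyperbolic.
\end{lem}

\begin{proof}
The manifold $X$ is irreducible, because $M_\phi$ is irreducible and $c$ is essential. It is not Seifert fibered, because it has a hyperbolic filling. By Thurston's hyperbolization theorem, it suffices to show that any incompressible torus $T\subset X$ is peripheral.

Isotope $T$ to meet $(S\setminus c)\times\{0\}$ minimally. The intersection is nonempty, since $G$ is free, and it cuts $T$ into incompressible annuli in $S\times[0,1]$. Each annulus is either vertical or parallel to an annulus in $S\times\{0,1\}$ \cite{Wal68}. In the second case, minimality forces the latter annulus to contain the copy of $c$.

If all the annuli are vertical, they come from a $\phi$-periodic loop. This loop is peripheral, and so is $T$. Otherwise, follow $T$ from one non-vertical annulus to the next, through $k$ vertical ones. Then $\phi^k(c)=c$, whence $k=0$. Thus $T$ consists of annuli turning around $c$, and it is parallel to the boundary of a neighborhood of $c$.
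\end{proof}

\begin{cor}\label{cor:twist}
Let $\phi$ be pseudo-Anosov and let $c$ be bounding. For all large $|N|$, the manifold $M_N$ is hyperbolic and $\eta(c)<\ve(S)$. Hence every canonical decomposition of $M_N$ has a non-simple canonical arc and is not layered.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:drill} and Theorem~\ref{thm:filling}~(2), we have $|\theta|\sim2\pi/|N|$ and $\ell=O(N^{-2})$. Thus $\eta(c)=O(1/|N|)$, and Theorem~\ref{thm:criterion} applies.
\end{proof}

Since $\ell\to0$, the manifolds $M_N$ fall into infinitely many isometry classes.

\begin{thm}\label{thm:knots}
There are infinitely many hyperbolic fibered knots in $S^3$, all of the same genus, whose complements have a non-simple canonical arc and a non-layered canonical decomposition.
\end{thm}

\begin{proof}
Recall that plumbing a Hopf band onto a fiber surface gives a fiber surface \cite{Sta78}. Let $F_0$ be the boundary connected sum of a positive and a negative Hopf band. It is a fiber surface homeomorphic to a pair of pants. The band sum $\alpha\subset F_0$ of the two cores is parallel to a boundary component. It is unknotted and has surface framing $1-1=0$.

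Plumb a Hopf band onto $F_0$ along an arc crossing $\alpha$ once, and call the result $F_1$. The new band and a neighborhood of $\alpha$ form a one-holed torus $\Sigma\subset F_1$, which is the plumbing of an unknotted, untwisted annulus with a Hopf band. Such a surface compresses along $\alpha$ to a disk, so $c:=\partial\Sigma$ is unknotted.

By Colin and Honda \cite[Theorem~1.1]{CH08}, any open book can be stabilized so that its binding is connected and its monodromy is pseudo-Anosov. Further Hopf plumbings therefore give a fiber surface $F\supset F_1$ of a hyperbolic knot. As $\chi(F)\leq\chi(F_1)=-2$, its genus is at least two, and $c$ is a bounding curve in $F$.

The surface framing of $c$ is zero, since $c$ bounds $\Sigma$. Twisting the monodromy along $c$ thus amounts to $1/N$ surgery on an unknot, which returns $S^3$; this is a Stallings twist \cite{Sta78}. Corollary~\ref{cor:twist} applies to the resulting fibered knots.
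\end{proof}

\subsection{Punctured spheres}
An \emph{arc} between two cusps will mean an orbit of pairs of horoballs, one over each cusp. Its length is the signed distance between them. Which arcs are shortest does not depend on the sizes of the two cusp neighborhoods.

\begin{prop}\label{prop:edges}
Suppose that $X$ is hyperbolic with two cusps, joined by a unique shortest arc. Fix $j\geq2$. For all large $|N|$, the canonical decomposition of $M_N$ has an edge with at least $j-1$ self-intersections in the fiber.
\end{prop}

\begin{proof}
Use the notation of Section~\ref{sec:criterion} in $M_N$. The stabilizer of $A$ in $\Gamma$ is $\langle\gamma\rangle$, so $\langle\gamma\rangle$-orbits of horoballs correspond to arcs from the core to the cusp. By Theorem~\ref{thm:filling}~(3), there are $\delta>0$, independent of $N$, and a horoball $B$, at distance $D$ from $A$, such that every horoball outside $\langle\gamma\rangle B$ has distance at least $D+\delta$ from $A$.

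Choose the coordinates so that $\theta>0$ and the perpendicular from $A$ to $B$ is $\{t=\psi=0\}$. The hyperboloid model gives
\[
\exp b_{\gamma^kB}(r,t,\psi)=e^D\big(\cosh r\cosh(t-k\ell)-\sinh r\cos(\psi-k\theta)\big).
\]
For large $|N|$ we have $j\theta<2\pi$, and we may define the point
\[
x:=\Big(r,\ \frac{j\ell}2,\ \frac{j\theta}2+\pi\Big),\qquad\text{where}\quad\tanh r=\frac{\ell\sinh(j\ell/2)}{\theta\sin(j\theta/2)}.
\]
By Theorem~\ref{thm:filling}~(2), we have $r\to0$ as $|N|\to\infty$. Moreover,
\[
\exp b_{\gamma^kB}(x)=e^D\cosh r\cdot q(k-j/2),\qquad q(s):=\cosh(\ell s)+\tanh r\cos(\theta s).
\]

The ratio $\sinh(\ell s)/\sin(\theta s)$ is strictly increasing on $(0,\pi/\theta)$. By the choice of $r$, it follows that $q'<0$ on $(0,j/2)$ and $q'>0$ on $(j/2,\pi/\theta)$. Also $q(s)>q(\pi/\theta)$ for $s>\pi/\theta$. Thus the even function $q$ attains its minimum exactly at $\pm j/2$.

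Within the orbit of $B$, the horoballs closest to $x$ are therefore $B$ and $\gamma^jB$, at distance $D+o(1)$. All horoballs outside this orbit are at distance at least $D+\delta-r$. So $x$ has exactly two nearest horoballs, and $\cD$ has an edge from the center $\xi$ of $B$ to $\gamma^j\xi$.

On the boundary circle of the universal cover of $S$, the points $\gamma^k\xi$ occur in the order of $k$. Hence the corresponding arc crosses its translates by $\gamma^k$ for $0<|k|<j$. This gives at least $j-1$ self-intersections.
\end{proof}

\begin{prop}\label{prop:sphere}
Let $S=S_{0,n}$ with $n\geq5$. There are $\phi\in\Mod(S)$, permuting the punctures cyclically, and a curve $c$, such that $X$ satisfies the hypothesis of Proposition~\ref{prop:edges}.
\end{prop}

\begin{proof}
Choose a pants decomposition $P_1$ containing a curve $c$ that encloses the punctures $p_1,p_2$ and a curve $d$ that encloses $p_1,p_2,p_3$. The curve $d$ is non-peripheral because $n\geq5$. Let $P_0=P_2$ be obtained from $P_1$ by an elementary move replacing $c$, and let $\phi_0$ permute the punctures cyclically. The pants graph is connected \cite{HLS00}. We can therefore extend $P_0,P_1,P_2$ to a path ending at $P_m=\phi_0(P_0)$ and passing through a decomposition that shares no curve with $P_0$.

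For each move, drill the curve it creates out of the corresponding level of $M_{\phi_0}$. Call the resulting manifold $Y$. By Agol \cite[Lemma~2.3 and its proof]{Ago03}, it is hyperbolic and is cut by totally geodesic pairs of pants into one block for each move. Each block is the double of a checkerboard-colored regular ideal octahedron along its dark faces. The light faces double to the pairs of pants, so every edge of every octahedron is a seam of one of them.

In each octahedron, take the symmetric horoball packing, in which adjacent horoballs are tangent. These packings fit together to give cusp neighborhoods on which each fiber slope has length $2$. The edges of the octahedra have length $0$, and all other arcs have length at least some $\delta_0>0$.

The curve $c$ is removed immediately after it is created. Its cusp is thus a cuff of only two of the pairs of pants, namely $(c,p_1,p_2)$ and $(c,p_3,d)$. Hence exactly three arcs of length $0$ join this cusp to the cusp of the punctures: the seams to $p_1$, $p_2$ and $p_3$.

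Now fill every drilled cusp other than that of $c$ along its slope $\mu+k\lambda$. The result $X_k$ is a mapping torus with $c$ removed, and its monodromy still permutes the punctures cyclically. For large $k$ it is hyperbolic with two cusps. Normalize them again so that the fiber slopes have length $2$. By Theorem~\ref{thm:filling}~(3), any shortest arc between them is one of the three seams.

Let $P,Q\in SL(2,\bC)$ be the parabolics of trace $2$ at the two ends of such a seam, oriented so that $PQ$ represents the third cuff. Conjugate them to
\[
P=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad Q=\begin{pmatrix}1&0\\ \rho&1\end{pmatrix},\qquad\rho=\tr(PQ)-2.
\]
The two horoballs have height $1/2$ and diameter $2/|\rho|$, so the seam has length $\log(|\rho|/4)$. In $Y$, we have $\tr(PQ)=-2$.

For the seams to $p_1$ and $p_2$, the third cuff remains parabolic in $X_k$, and the length remains $0$. For the seam to $p_3$, we have $\tr(PQ)=-2\cosh(L_k/2)$, where $L_k=\pm(2\pi i/k)(1+o(1))$ is the complex length of $d$. The length of this seam is then
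\[
\log\big|\cosh^2(L_k/4)\big|=-\frac{\pi^2}{4k^2}(1+o(1))<0.
\]
So it is the unique shortest arc, and $X:=X_k$ works for large $k$.
\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:classification}
If $S$ is $S_{1,1}$ or $S_{0,4}$, then the canonical decomposition of every one-cusped hyperbolic mapping torus of $S$ is a layered triangulation, and all canonical arcs are simple. If $3g-3+n\geq2$, then infinitely many one-cusped hyperbolic mapping tori of $S$ with first Betti number one have a non-simple canonical arc and a non-layered canonical decomposition.
\end{thm}

\begin{proof}
The case of $S_{1,1}$ is \cite[Theorem~1]{Lac03}.

For $S_{0,4}$, we use the usual commensurability. Write $S_{0,4}$ as the quotient of $\bR^2\setminus\bZ^2$ by $\langle2\bZ^2,-1\rangle$. A pseudo-Anosov class is induced by $x\mapsto\Phi x+v$, with $\Phi\in SL(2,\bZ)$ hyperbolic and $v\in\bZ^2$. Its mapping torus and the punctured torus bundle $M_\Phi$ both finitely cover the orbifold $M_\Phi/{\pm1}$. If both manifolds have one cusp, their canonical decompositions are pulled back from this orbifold, so they have the same lift to $(\bR^2\setminus\bZ^2)\times\bR$. This lift is layered by Farey triangulations, and each of its layers descends to two flips of $S_{0,4}$.

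Next let $g\geq1$ and $S\neq S_{1,1}$. A curve $c$ cutting off a one-holed torus is bounding. Choose a mapping class that permutes the punctures cyclically and acts as $-1$ on the homology of the closed surface. It has no eigenvalue $1$ on $H_1(S;\bQ)$. The classes acting trivially on $H_1(S;\bQ)$ form a normal subgroup, which is infinite because it contains $T_c$. Every coset of an infinite normal subgroup contains a pseudo-Anosov class, so we find a pseudo-Anosov $\phi$ with the same action on homology. All the $M_N$ then have one cusp and first Betti number one, and Corollary~\ref{cor:twist} applies.

Finally, let $S=S_{0,n}$ with $n\geq5$. Propositions~\ref{prop:sphere} and~\ref{prop:edges} give infinitely many one-cusped $M_N$ in which $\cD$ has a non-simple edge. Such a decomposition is not layered. A cyclic permutation of the punctures has no eigenvalue $1$ on $H_1(S;\bQ)$, so the first Betti number is again one.
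\end{proof}

\section{Random mapping tori}\label{sec:random}

Throughout this section, $g\geq1$ and $S\neq S_{1,1}$. Let $\nu$ be a probability measure whose support generates $\Mod(S)$ as a semigroup. Let $w_m=s_1\cdots s_m$, where the $s_i$ are independent with law $\nu$.

\begin{thm}\label{thm:random}
With probability tending to $1$ as $m\to\infty$, the class $w_m$ is pseudo-Anosov and $M_{w_m}$ contains a bounding curve with $\eta<\ve(S)$. In that case, every canonical decomposition of $M_{w_m}$ has a non-simple canonical arc and is not layered.
\end{thm}

Let $\cC$ be the curve graph of $S$, with a base vertex $o$. It is Gromov hyperbolic, and its loxodromic mapping classes are the pseudo-Anosov ones \cite{MM99}. Its boundary is the space of ending laminations \cite{Kla99}. The fixed points $\phi^\pm\in\partial\cC$ of a pseudo-Anosov class are the ending laminations of its fiber group. We use two further results.
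\begin{itemize}
\item The map sending a doubly degenerate Kleinian surface group to its ending laminations is a homeomorphism onto the space of pairs of distinct points of $\partial\cC$ \cite[Theorem~6.5]{LS09}.
\item Almost surely, $w_mo$ converges to a point of $\partial\cC$, and the law of the limit has no atoms \cite[Theorem~1.1]{MT18}.
\end{itemize}

Fix a bounding curve $c$. By Corollary~\ref{cor:twist}, there is a pseudo-Anosov class $\phi_0$ for which $\eta(c)<\ve(S)$.

\begin{lem}\label{lem:open}
There are open neighborhoods $O^\pm$ of $\phi_0^\pm$ in $\cC\cup\partial\cC$ with the following property. If $\phi o\in O^+$ and $\phi^{-1}o\in O^-$, then $\phi$ is pseudo-Anosov and $\eta(c)<\ve(S)$ in $M_\phi$.
\end{lem}

\begin{proof}
It suffices to consider a sequence $\phi_i$ with $\phi_i^{\pm1}o\to\phi_0^\pm$. The Gromov products $(\phi_io\mid\phi_i^{-1}o)_o$ are bounded, while $\dist(o,\phi_io)\to\infty$. For large $i$, the broken geodesic through the points $\phi_i^ko$, $k\in\bZ$, is thus a quasi-geodesic with uniform constants. Hence $\phi_i$ is pseudo-Anosov and $\phi_i^\pm\to\phi_0^\pm$. By the first result above, the fiber groups converge algebraically, so the complex length of $c$ converges.
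\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Let $\nu_\infty$ be the law of $\lim w_mo$. Every boundary point other than $\phi_0^-$ lies in $\phi_0^{-k}O^+$ for all large $k$, so $\nu_\infty(\phi_0^{-k}O^+)>0$ for some $k$. The walk visits $\phi_0^k$ with positive probability. Therefore the event $E:=\{\lim w_mo\in O^+\}$ has positive probability. The same holds for $O^-$ and the walk with increments $s_i^{-1}$. Let $2p>0$ be the smaller of these two probabilities.

Fix $\delta\in(0,p)$. On $E$, we have $w_mo\in O^+$ for all large $m$. Moreover, $E$ can be approximated within probability $\delta$ by an event depending on finitely many increments. The same applies to the other walk, and $w_m^{-1}=s_m^{-1}\cdots s_1^{-1}$. We thus obtain $l\geq1$ and sets $W^\pm\subset\Mod(S)^l$, each of measure at least $p$, such that
\begin{align*}
&\limsup_{m\to\infty}\bP\big((s_1,\dots,s_l)\in W^+,\ w_mo\notin O^+\big)\leq\delta,\\
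&\limsup_{m\to\infty}\bP\big((s_{m-l+1},\dots,s_m)\in W^-,\ w_m^{-1}o\notin O^-\big)\leq\delta.
\end{align*}

Fix $J\geq1$. For large $m$, regard $s_1\cdots s_m$ as a cyclic word and choose $J$ cuts in it at mutual distances at least $2l$. Reading the word from any cut gives a conjugate of $w_m$, and the rotated sequence of increments has the original law. Call a cut \emph{good} if the $l$ letters after it form an element of $W^+$ and the $l$ letters before it form an element of $W^-$. The cuts are good independently, each with probability at least $p^2$.

For each cut, the probability that it is good while its conjugate fails the hypothesis of Lemma~\ref{lem:open} is at most $2\delta+o(1)$. Conjugate classes have the same fibered mapping torus. Hence the upper limit of the probability that the first assertion fails is at most
\[
(1-p^2)^J+2J\delta.
\]
Letting $\delta\to0$ and then $J\to\infty$ proves the first assertion. The second follows from Theorem~\ref{thm:criterion}.
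\end{proof}

\appendix

\section{A review of hyperbolic Dehn filling}\label{sec:filling}

We state the form of Thurston's Dehn filling theorem used in Section~\ref{sec:twists}. See \cite[Chapters~4 and~5]{Thu79}, \cite{NZ85} and \cite[Chapter~E]{BP92}.

\begin{thm}\label{thm:filling}
Let $Y$ be an orientable cusped hyperbolic $3$-manifold of finite volume. Choose some of its cusps, with homology bases $(\mu_j,\lambda_j)$, and let $Y_N$ be obtained by filling each of them along $\mu_j+N\lambda_j$. For large $|N|$, the manifold $Y_N$ is hyperbolic and the cores are geodesics. As $|N|\to\infty$, the following hold.
\begin{enumerate}
\item The holonomy representations of $\pi_1(Y)$ converge to that of the complete structure on $Y$.
\item The curve $\lambda_j$ is homotopic to the corresponding core. Its complex length is $\pm2\pi i/(N+\tau_j+o(1))$ for a constant $\tau_j\in\bC\setminus\bR$.
\item On each compact subset of $Y$, the inclusion into $Y_N$ is isotopic to a $(1+o(1))$-bilipschitz embedding. It takes a given horotorus to within $o(1)$ of a horotorus if the cusp is unfilled, and to within $o(1)$ of the boundary of a tube about the core if the cusp is filled.
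\end{enumerate}
\end{thm}

We apply (3) as follows. A path of bounded length between two of these tori in $Y_N$ stays in the image of a fixed compact subset of $Y$. It therefore comes from a path in $Y$ whose length differs by $o(1)$. Conversely, each fixed path in $Y$ gives paths in $Y_N$ whose lengths converge to its length. In particular, a gap between the shortest arcs and all other arcs in $Y$ persists in $Y_N$ for large $|N|$.

\end{document}
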